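\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lem}[tm]{Lemma}
\newtheorem{fact}[tm]{Fact}
\newtheorem{clm}{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[tm]{Definition}
\newtheorem{rem}[tm]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Ll}{\mathcal L}
\newcommand{\pow}{\mathcal P}
\newcommand{\sub}{\subseteq}
\newcommand{\om}{\omega}
\newcommand{\sats}{\models}
\newcommand{\rest}{\!\upharpoonright\!}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\crit}{\mathrm{cr}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFR}{\mathrm{ZFR}}

\begin{document}

\title{Genericity over the iterates of a Reinhardt embedding:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

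\begin{abstract}
Let $j:V\to V$ be a Reinhardt embedding, and let $N_\tau$ be the universe of
the $\tau$th linear iterate of $(V,j)$. Schlutzenberg proved in $\ZF(j)$ that
every set is set-generic over $N_\tau$, and that for infinite $\tau$, the model
$N_\tau$ is nevertheless not a set-ground of $V$.

We give a short, self-contained proof. Genericity comes from a single
construction at limit stages, using a family of sets ordered by inclusion and
no collapse forcing. The statement about grounds comes from the observation
that $N_\om$ contains no long set of fixed points of $j$.
\end{abstract}

\section{Introduction}

Reinhardt \cite{reinhardt} proposed the existence of a non-trivial elementary
$j:V\to V$ as a large cardinal axiom. Kunen \cite{kunen} refuted it from the
Axiom of Choice, so it is studied over $\ZF$.\footnote{The preprint
\cite{mccallum} claims a refutation in $\ZF$. We neither use nor assess that
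claim.} Applying such an embedding to itself, and continuing transfinitely,
produces structures $M_\tau=(N_\tau,j_\tau)$ whose universes form a decreasing
sequence of inner models, with $N_n=V$ for finite $n$. Our subject is the main
result of Schlutzenberg's study of these models
\cite[Theorems 3.14 and 3.19(1)]{iterates}.

\begin{tm}[Schlutzenberg]\label{tm:main}
Suppose $(V,j)\sats\ZFR$ and $\tau\in\OR$. Then:
\begin{enumerate}
\item\label{item:generic} Every set is set-generic over $N_\tau$.
\item\label{item:ground} If $\tau\geq\om$ then $N_\tau$ is not a set-ground of
$V$.
\end{enumerate}
\end{tm}

We know of no earlier proof for arbitrary $\tau$ other than the one in
\cite{iterates}. It is noted there that for $\tau=\om$, part
\ref{item:generic} also follows from a Vop\v{e}nka argument as in
\cite{lambda_plus_2}.

For part \ref{item:generic} we keep the outline of \cite{iterates}: an induction
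on $\tau$, using infinitary formulas and the map
$x^*=\lim_{\xi<\tau}i_{\xi\tau}(x)$. The idea of combining these last two
belongs to a forcing of Schindler \cite[\S2]{vm2}, whose ancestors include
Vop\v{e}nka's algebra, Bukovsk\'y's forcing \cite{bukovsky} and Woodin's
extender algebra (see also \cite{long_extender}). What we simplify is the
forcing and its preparation. In \cite{iterates} the case $\tau=\om$ is treated
first. At a general limit, the given set is absorbed into a collapse extension
of each earlier iterate, and two formulas are identified when a collapse forces
their $*$-images to have the same models. In \S\ref{sec:generic} we instead
assign to a formula the set of all small triples (poset, name, condition) which
force its $*$-image, and order these sets by inclusion. The induction hypothesis
supplies such triples directly. Thus we need no collapse, no absorption theorem
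in $\ZF$, no quotient, and no separate case $\tau=\om$. We also obtain the
$*$-map from one non-increasing sequence of ordinals, without describing
$N_\tau$ in terms of hereditarily stable sets.

For part \ref{item:ground} we take a different route. The original proof shows
that $i_{0\tau}\rest\kappa_\om\notin N_\tau$, by comparing cofinalities in the
iterates, and then invokes a general theorem on embeddings of a generic
extension into its ground \cite[Theorem 2.3]{iterates}. We use neither step.
Each element of $N_\om$ is fixed by some $j_n$, and an embedding cannot fix a set
of ordinals both setwise and pointwise if the ordertype exceeds its critical
point. So $N_\om$ contains no long set of fixed points of $j$, whereas a ground
would have to contain one. The remark about ordertypes is an elementary device
for which we claim no originality, and the counting argument for grounds is
like the one in \cite[Lemma 2.2]{iterates}.

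The proof of Theorem \ref{tm:main} is complete at the end of
\S\ref{sec:ground}. It takes no result of \cite{iterates} for granted. In
\S\ref{sec:def} we add that the same observation on fixed points gives the
non-definability theorem of \cite{iterates}, with no forcing at all.

\subsection{Basic definitions}

We write $(V,j)\sats\ZFR$ to mean that $\ZF$ holds, with the predicate $j$
allowed in Separation and Collection, and that $j:V\to V$ is a non-trivial
elementary embedding. We assume this throughout, and make no use of Choice. We
write $\crit(k)$ for the critical point of $k$ and $k``A$ for the pointwise
image of $A$.

Let $N$ be an inner model of $\ZF$. A set $x$ is \emph{set-generic} over $N$ if
$x\in N[G]$ for some poset $\PP\in N$ and some $N$-generic filter $G\sub\PP$. The
generic filters we construct will all belong to $V$. If $V=N[G]$ for some such
$G$, then $N$ is a \emph{set-ground} of $V$. From the theory of forcing we use
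only the Forcing Theorem and the fact that $N[G]\sats\ZF$.

\section{The iterates and their generic extensions}

\subsection{Iterability and the $*$-map}

\begin{dfn}
Put $M_0=(N_0,j_0)=(V,j)$. Given $M_\alpha=(N_\alpha,j_\alpha)$, put
\[ N_{\alpha+1}=N_\alpha,\qquad
j_{\alpha+1}=\bigcup_{\gamma\in\OR}j_\alpha(j_\alpha\rest V_\gamma^{N_\alpha}),
\qquad i_{\alpha,\alpha+1}=j_\alpha. \]
At limit stages take the direct limit, made transitive if it is wellfounded.
The resulting commuting maps are denoted
$i_{\alpha\beta}:M_\alpha\to M_\beta$.\footnote{This is a first order definition
over $(V,j)$. For each of the unboundedly many limit ordinals $\theta$ fixed by
$j$, iterate the set $(V_\theta,j\rest V_\theta)$ by ordinary recursion. Its
$\alpha$th iterate is the rank initial segment of $M_\alpha$ of height
$i_{0\alpha}(\theta)$.}
\end{dfn}

The construction is absolute, so carrying it out inside a transitive $M_\alpha$
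gives the tail of the same iteration. In particular, $N_\beta\sub N_\alpha$ for
$\alpha\leq\beta$. Let $I(\chi,y,z)$ be the formula expressing
``$i_{0\chi}(y)=z$''. Then
\begin{equation}\label{eq:tail}
M_\alpha\sats I(\chi,y,z)\iff i_{\alpha,\alpha+\chi}(y)=z.
\end{equation}

The next fact is presupposed by the statement of Theorem \ref{tm:main}. Its
proof is the standard one for iterated ultrapowers, whose applicability here is
credited to Hamkins in \cite{iterates}. We include it for completeness.

\begin{fact}\label{fact:iterable}
Each $M_\alpha$ is wellfounded, and each $i_{\alpha\beta}$ is elementary in the
language with the predicate. Hence $M_\alpha\sats\ZFR$.
\end{fact}
\begin{proof}
By induction, the maps are $\in$-cofinal and $\Sigma_0$-elementary in this
language. Any such map $k$ on a model of $\ZF$ in this language is fully
elementary, by Gaifman's argument (compare \cite[Proposition 5.1]{kanamori}):
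the operation $B\mapsto\bigcup_z k(B\cap z)$ on definable classes commutes with
Boolean operations and, by Collection, with projections.

Suppose $M_\tau$ is the first illfounded iterate, so $\tau$ is a limit. Let $\mu$
be the least ordinal that $i_{0\tau}$ sends into the illfounded part. Some
smaller ordinal of $M_\tau$ is also in the illfounded part, and it has the form
$i_{\xi\tau}(\nu)$ with $\xi<\tau$ and $\nu<i_{0\xi}(\mu)$. By elementarity,
$M_\xi$ believes that $i_{0\xi}(\mu)$ is the least ordinal sent into the
illfounded part of its first illfounded iterate. But that iterate is $M_\tau$,
and wellfounded parts are absolute, so $\nu$ is a counterexample.
\end{proof}

The following lemma, a form of \cite[Lemma 3.13(2)]{iterates}, is the only
further information about the iteration that we need.

\begin{lem}\label{lem:star}
Let $\tau$ be a limit ordinal. There is a map $x\mapsto x^*$ from $N_\tau$ to
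$N_\tau$, definable over $M_\tau$ from an ordinal, such that for each
$x\in N_\tau$,
\[ i_{\xi\tau}(x)=x^*\quad\text{for all sufficiently large }\xi<\tau. \]
\end{lem}
\begin{proof}
For $\xi<\tau$ define $\chi_\xi$ by $\xi+\chi_\xi=\tau$. If $\xi\leq\eta<\tau$
then $\chi_\eta\leq\chi_\xi\leq i_{\xi\eta}(\chi_\xi)$, and so
$i_{\eta\tau}(\chi_\eta)\leq i_{\xi\tau}(\chi_\xi)$. Therefore
$i_{\xi\tau}(\chi_\xi)$ is eventually constant, say with value $\chi$. Put
$x^*=i_{\tau,\tau+\chi}(x)$. This is definable over $M_\tau$ by \eqref{eq:tail}.

Let $x\in N_\tau$. For all sufficiently large $\xi<\tau$ we have
$i_{\xi\tau}(\chi_\xi)=\chi$ and $x=i_{\xi\tau}(y)$ for some $y$. Then
$M_\xi\sats I(\chi_\xi,y,x)$. Applying $i_{\xi\tau}$ gives
$M_\tau\sats I(\chi,x,i_{\xi\tau}(x))$, which says that $i_{\xi\tau}(x)=x^*$.
\end{proof}

\subsection{Genericity over $N_\tau$}\label{sec:generic}

\begin{dfn}
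Let $\Ll$ be the class of infinitary propositional formulas, built from a
variable $v_x$ for each set $x$ by negation and by conjunction $\bigwedge F$ of
sets $F$ of formulas. For any set $Y$, define $Y\sats\varphi$ by the usual
recursion, starting with $Y\sats v_x$ iff $x\in Y$.
\end{dfn}

Both $\Ll$ and the satisfaction relation are absolute between transitive models
of $\ZF$.

\begin{tm}\label{tm:subsets}
Let $\tau\in\OR$ and let $X\sub N_\tau$ be a set. Then there are a poset
$\PP\in N_\tau$, a $\PP$-name $\dot X\in N_\tau$ and an $N_\tau$-generic
$G\sub\PP$ in $V$ such that $\dot X_G=X$.
\end{tm}
\begin{proof}
We use induction on $\tau$. There is nothing to do at $0$ or at successors,
since $N_0=V$ and $N_{\xi+1}=N_\xi$. Let $\tau$ be a limit, with $*$ as in Lemma
\ref{lem:star}. The induction hypothesis applies to $X$ at every $\xi<\tau$. By
Collection, fix a limit ordinal $\delta$ such that for each $\xi<\tau$, it is
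witnessed by a poset and a name in $V_\delta\cap N_\xi$.

Working in $M_\tau$, for $\varphi\in\Ll$ define
\[ E(\varphi)=\bigl\{(\QQ,\sigma,q)\in V_{\delta^*}\bigm|
q\Vdash_{\QQ}\text{``}\sigma\sats\varphi^*\text{''}\bigr\}. \]
Here $\QQ$ ranges over posets, $\sigma$ over $\QQ$-names and $q$ over conditions
of $\QQ$, and we omit the check on $\varphi^*$. Let $\PP$ consist of the
non-empty sets of the form $E(\varphi)$, ordered by inclusion. As $*$ is
definable over $M_\tau$ and each $E(\varphi)$ is a subset of
$V_{\delta^*}^{N_\tau}$, we have $\PP\in N_\tau$.

From now on, all formulas and sets of formulas belong to $N_\tau$. On any
finitely many arguments, $*$ agrees with some $i_{\xi\tau}$. Hence it commutes
with $\neg$ and $\wedge$, and if $\varphi\in F$ then $\varphi^*$ is a conjunct of
$(\bigwedge F)^*$. It follows that
\begin{equation}\label{eq:E}
\begin{gathered}
E(\varphi\wedge\psi)=E(\varphi)\cap E(\psi),\qquad
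E(\varphi)\cap E(\neg\varphi)=\emptyset,\\
E({\textstyle\bigwedge}F)\sub E(\varphi)\quad\text{for }\varphi\in F.
\end{gathered}
\end{equation}

\begin{clm}\label{clm:nonempty}
If $X\sats\varphi$ then $E(\varphi)\neq\emptyset$.
\end{clm}
\begin{proof}
Take $\xi<\tau$ with $i_{\xi\tau}(\varphi)=\varphi^*$ and
$i_{\xi\tau}(\delta)=\delta^*$. There are $\QQ,\sigma\in V_\delta\cap N_\xi$ and an
$N_\xi$-generic $H\sub\QQ$ with $\sigma_H=X$. So some $q\in H$ forces
``$\sigma\sats\varphi$'' over $N_\xi$. By elementarity,
$i_{\xi\tau}(\QQ,\sigma,q)\in E(\varphi)$.
\end{proof}

Put $G=\{E(\varphi)\mid X\sats\varphi\}$. By Claim \ref{clm:nonempty},
$G\sub\PP$.

\begin{clm}\label{clm:generic}
$G$ is an $N_\tau$-generic filter, and $E(\psi)\in G$ iff $X\sats\psi$.
\end{clm}
\begin{proof}
Suppose $X\sats\varphi$ and $E(\varphi)\sub E(\psi)$. Then
$E(\varphi\wedge\neg\psi)=\emptyset$ by \eqref{eq:E}, so $X\sats\psi$ by Claim
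\ref{clm:nonempty}. This proves the stated equivalence, and shows that $G$ is
closed upward. By \eqref{eq:E} it is closed under finite intersections, so it is
a filter.

Let $D\in N_\tau$ be a subset of $\PP$ which misses $G$. By Collection in
$M_\tau$, there is a set $F\in N_\tau$ of formulas with
$D=\{E(\varphi)\mid\varphi\in F\}$. Then $X$ satisfies
$\psi=\bigwedge\{\neg\varphi\mid\varphi\in F\}$, so $E(\psi)\in\PP$. By
\eqref{eq:E}, $E(\psi)$ is disjoint from every member of $D$. Thus $D$ is not
dense.
\end{proof}

Finally, take $a\in N_\tau$ with $X\sub a$, and let
\[ \dot X=\{(\check x,E(v_x))\mid x\in a\text{ and }E(v_x)\neq\emptyset\}. \]
Then $\dot X\in N_\tau$, and $\dot X_G=X$ by Claim \ref{clm:generic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:main}, part \ref{item:generic}]
Given $x$, let $T$ be a transitive set with $x\in T$, and apply Theorem
\ref{tm:subsets} to $X=i_{0\tau}``T$. Then $T$ is the transitive collapse of
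$(X,\in)$, which $N_\tau[G]$ computes. So $x\in N_\tau[G]$.
\end{proof}

\begin{rem}
We also recover the extra information obtained in \cite{iterates}. The inverse
of the collapsing map is $i_{0\tau}\rest T$, so this too lies in $N_\tau[G]$.
Moreover, $G$ can be computed from $X$ together with the restriction of $E$ to
a large enough set in $N_\tau$. Hence $N_\tau[G]=N_\tau[X]$.
\end{rem}

\subsection{No infinite iterate is a set-ground}\label{sec:ground}

Let $\kappa_n=\crit(j_n)$ and $\lambda=\sup_{n<\om}\kappa_n$, noting that
$\kappa_n<j_n(\kappa_n)=\kappa_{n+1}$. Let $C$ be the class of ordinals fixed by
$j$. This is a proper class: for any ordinal $\gamma$, the map $j$ shifts the
sequence $\langle\gamma,j(\gamma),j(j(\gamma)),\ldots\rangle$ by one place, and so
fixes its supremum.

\begin{lem}\label{lem:fixed}
Every subset of $C$ which belongs to $N_\om$ has ordertype less than $\lambda$.
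\end{lem}
\begin{proof}
Each $j_n$ fixes each $\gamma\in C$. Indeed, if $i_{0n}(\gamma)=\gamma$, then
applying $i_{0n}$ to ``$j(\gamma)=\gamma$'' gives $j_n(\gamma)=\gamma$, and hence
$i_{0,n+1}(\gamma)=\gamma$.

Suppose $\pi\in N_\om$ and $\pi:\lambda\to C$ is strictly increasing. By Lemma
\ref{lem:star}, there is $n$ with $i_{n\om}(\pi)=i_{n+1,\om}(\pi)$. Since
$i_{n\om}=i_{n+1,\om}\circ j_n$, this means that $j_n(\pi)=\pi$. But then
\[ \pi(\kappa_n)=j_n(\pi(\kappa_n))=\pi(j_n(\kappa_n))=\pi(\kappa_{n+1}), \]
which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:main}, part \ref{item:ground}]
Suppose $V=N_\tau[G]$, where $\tau\geq\om$ and $G\sub\PP\in N_\tau$ is generic.
Take a set $A\sub C$ so long that no subset of $\PP\times\lambda$ maps onto it;
ordertype equal to the Hartogs number of $\pow(\PP\times\lambda)$ suffices. Write
$A=\sigma_G$ with $\sigma\in N_\tau$, and for $p\in G$ let
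\[ A_p=\{\gamma\leq\sup A\mid
N_\tau\sats\text{``}p\Vdash\check\gamma\in\sigma\text{''}\}. \]
Then $A=\bigcup_{p\in G}A_p$. Each $A_p$ belongs to $N_\tau\sub N_\om$, and so has
ordertype less than $\lambda$ by Lemma \ref{lem:fixed}. Sending $(p,\nu)$ to the
$\nu$th element of $A_p$ therefore maps a subset of $\PP\times\lambda$ onto $A$, a
contradiction.
\end{proof}

\subsection{Fixed points and definability}\label{sec:def}

The next result is \cite[Theorem 3.21]{iterates}. It is obtained there from the
genericity theorem, but Lemma \ref{lem:fixed} gives it directly.

\begin{tm}[Schlutzenberg]
For each set $X$, some set of ordinals is not definable over $(V,M_\om)$ from
parameters in $N_\om\cup X$. Neither $j\rest\OR$ nor $i_{0\om}\rest\OR$ is
definable over $(V,M_\om)$ from parameters.
\end{tm}
\begin{proof}
First, as in \cite[Theorem 3.7(1)]{iterates}, any set $B$ of ordinals definable
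over $(V,M_\om)$ from some $p\in N_\om$ belongs to $N_\om$. For every $M_n$ has
universe $V$ and $\om$th iterate $M_\om$, so a single formula $\varrho(\cdot,p)$
defines $B$ over all the $M_n$. By Lemma \ref{lem:star}, $\gamma\in B$ iff
$M_\om\sats\varrho(\gamma^*,p^*)$, and Separation in $M_\om$ applies.

Now fix a limit ordinal $\beta$. Suppose a set $A\sub C$ is defined over
$(V,M_\om)$ by $\psi(\cdot,p,x)$, where $p\in N_\om$ and $x\in V_\beta$. For
$\gamma\leq\sup A$ put
\[ t(\gamma)=\{y\in V_\beta\mid(V,M_\om)\sats\psi(\gamma,p,y)\}. \]
Each fibre of $t$ is definable from $p$ and ordinals, so it lies in $N_\om$. The
set $A$ is a union of fibres, and these have ordertype less than $\lambda$ by
Lemma \ref{lem:fixed}. So a subset of $\pow(V_\beta)\times\lambda$ maps onto $A$.
Thus no sufficiently long subset of $C$ has a definition of this kind.

Choosing $\beta$ with $X\sub V_\beta$ proves the first assertion. For the second,
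the ordinals fixed by $i_{0\om}$ form a proper class, by the argument given for
$j$. They lie in $C$, as $\gamma\leq j(\gamma)\leq i_{0\om}(\gamma)$. So if either
map were definable from some $x\in V_\beta$, then arbitrarily long subsets of $C$
would be definable from $x$ and an ordinal.
\end{proof}

\begin{thebibliography}{10}

\bibitem{bukovsky}
Lev Bukovsk\'y.
\newblock Characterization of generic extensions of models of set theory.
\newblock {\em Fundamenta Mathematicae}, 83:35--46, 1973.

\bibitem{kanamori}
Akihiro Kanamori.
\newblock {\em The Higher Infinite}.
\newblock Springer, second edition, 2005.

\bibitem{kunen}
Kenneth Kunen.
\newblock Elementary embeddings and infinitary combinatorics.
\newblock {\em Journal of Symbolic Logic}, 36(3), 1971.

\bibitem{mccallum}
Rupert McCallum.
\newblock Inconsistency of {R}einhardt cardinals with $\ZF$.
\newblock arXiv:2601.10231.

\bibitem{reinhardt}
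W.~N. Reinhardt.
\newblock {\em Topics in the metamathematics of set theory}.
\newblock PhD thesis, UC Berkeley, 1967.

\bibitem{vm2}
Grigor Sargsyan, Ralf Schindler, and Farmer Schlutzenberg.
\newblock Varsovian models {II}.
\newblock arXiv:2110.12051.

\bibitem{long_extender}
Ralf Schindler.
\newblock The long extender algebra.
\newblock {\em Archive for Mathematical Logic}.
\newblock doi:10.1007/s00153-017-0585-0.

\bibitem{lambda_plus_2}
Farmer Schlutzenberg.
\newblock On the consistency of {ZF} with an elementary embedding from
$V_{\lambda+2}$ into $V_{\lambda+2}$.
\newblock arXiv:2006.01077.

\bibitem{iterates}
Farmer Schlutzenberg.
\newblock Reinhardt cardinals and iterates of $V$.
\newblock arXiv:2002.01215. Numbering refers to the arXiv version with this
title.

\end{thebibliography}

\end{document}
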